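\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\U}{\mathbf U}
\newcommand{\qch}{\chi_q}
\newcommand{\Kr}[3]{W^{(#1)}_{#2,#3}}
\newcommand{\mm}[3]{m^{(#1)}_{#2,#3}}
\newcommand{\FF}[3]{F^{(#1)}_{#2,#3}}
\newcommand{\Wtop}{W^{\mathrm{top}}}

\begin{document}
\title[The $T$-system from poles of Drinfeld currents]
{The $T$-system for Kirillov--Reshetikhin modules from the poles of
Drinfeld currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nakajima's theorem on Kirillov--Reshetikhin
modules of type $ADE$: the exact sequence behind the $T$-system, the
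irreducibility of its outer terms, and the convergence of normalized
$q$--characters. The main step is one commutator computation with
Drinfeld generators. Quiver varieties, the Frenkel--Mukhin algorithm and
cyclicity theorems for tensor products are not used.
\end{abstract}
\maketitle

\section{Introduction}

Fix a complex simple Lie algebra $\g$ of type $ADE$, with Cartan matrix
$(a_{ij})_{i,j\in I}$, simple roots $\alpha_i$ and fundamental weights
$\Lambda_i$. We write $j\sim i$ when $a_{ij}=-1$. Let
$\U=\U_q(\mathbf L\g)$ be the quantum loop algebra, where $q\in\C^*$ is
not a root of unity. All $\U$-modules will be finite dimensional and of
type $1$. The irreducible ones, $L(m)$, are labelled by the monomials $m$
with nonnegative exponents in variables $Y_{i,a}$ ($i\in I$, $a\in\C^*$).
A factor $Y_{i,a}$ stands for a factor $1-au$ of the $i$th Drinfeld
polynomial.

For $i\in I$, $k\ge0$ and $a\in\C^*$, put
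\begin{equation*}
  \mm ika = Y_{i,a}Y_{i,aq^2}\cdots Y_{i,aq^{2k-2}},\qquad
  \Kr ika = L(\mm ika),\qquad
  \FF ika = \frac{\qch(\Kr ika)}{\mm ika}.
\end{equation*}
Thus $\Kr ika$ is a {\it Kirillov--Reshetikhin module\/} \cite{KR}, and
$\FF ika$ is its normalized $q$--character. The latter is a polynomial in
the variables $A_{j,b}^{-1}$ (see \S\ref{sec:review}), to which we give
degree $1$. The purpose of this paper is to give a simple proof of the
following theorem of Nakajima \cite[Theorem~1.1]{Na}.

\begin{Theorem}\label{thm:main}
\textup{(1)} For every $k\ge1$ there is an exact sequence
\begin{equation*}
  0\to \bigotimes_{j\sim i}\Kr jk{aq}
   \to \Kr ika\otimes\Kr ik{aq^2}
   \to \Kr i{k+1}a\otimes\Kr i{k-1}{aq^2}\to 0
\end{equation*}
whose outer terms are irreducible. The factors of the first term may be
taken in any order, and an empty product is the trivial module.

\textup{(2)} The polynomial $\FF ika$ involves only the variables
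$A_{j,aq^s}^{-1}$ with $j\in I$ and $s\in\Z_{>0}$, and the following
limits of formal power series exist\textup:
\begin{equation*}
  \lim_{k\to\infty}\FF ika\in\Z[[A_{j,aq^s}^{-1}]]_{j\in I,\,s>0},
  \qquad
  \lim_{k\to\infty}\FF ik{aq^{-2k}}\in
  \Z[[A_{j,aq^s}^{-1}]]_{j\in I,\,s\in\Z}.
\end{equation*}
More precisely, the first limit is $1$, and all monomials of
$\FF ika-\FF i{k-1}{aq^2}$ have degree at least $k$.
\end{Theorem}

Limits are taken coefficient by coefficient. The first limit in (2) is
the one printed in \cite{Na}. The second, formulated as in
\cite[\S3.3]{He}, is the one that the argument of \cite{Na} addresses and
that is needed in applications, so we prove both. The order of the two
factors in the middle term of (1) depends on the choice of coproduct,
which we fix in \S\ref{sec:review}.

On the level of $q$--characters, (1) is the {\it $T$-system\/} of
Kuniba--Nakanishi--Suzuki \cite{KNS}. The specialization
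$Y_{j,b}\mapsto e^{\Lambda_j}$ turns the theorem into the $Q$-system and
the convergence of normalized ordinary characters. As explained in
\cite{Na}, these give the Kirillov--Reshetikhin conjecture by the results
of \cite{HKOTY,KNT}.

Nakajima's proof uses $t$--analogs of $q$--characters, whose positivity
properties come from quiver varieties. Hernandez \cite{He} found an
algebraic proof, valid in all untwisted types, and this is the work
closest to ours. It first shows that $\qch(\Kr ika)$ has a single dominant
monomial, using the case $k=1$ due to Frenkel--Mukhin \cite{FM} and Weyl
modules for $\mathfrak{sl}_2$. It then obtains the $T$-system by an
induction and the Frenkel--Mukhin algorithm, and the exact sequence from
the cyclicity theorem of Chari and Kashiwara \cite{Ch,Ka}. A third proof
of the exact sequence, by Kashiwara--Kim--Oh--Park \cite{KKOP} (see also
\cite{Naoi}), rests on invariants of $R$-matrices, strong duality data and
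affine cuspidal modules.

We use none of these tools. We quote only the highest weight
classification, the triangularity of the coproduct, and the $q$--character
of an evaluation module for $\mathfrak{sl}_2$. The proof is shortened in
three places.
\begin{itemize}
\item On the weight spaces of $\Kr ika$ of weights $k\Lambda_i-n\alpha_i$,
the Cartan current of a neighbouring node has at most one pole, whose
position does not depend on $n$. One commutator then gives all that we
need to know about $\qch(\Kr ika)$ (Theorem~\ref{thm:top}). There is no
induction on $k$, and no prior knowledge of the case $k=1$ is required.
\item Part (2) follows from the $T$-system by summing a telescoping series.
\item Part (2) in turn decides the direction of the exact sequence, so no
cyclicity theorem is needed.
\end{itemize}

The other ideas are borrowed. The statement of Theorem~\ref{thm:top} is
essentially known: compare \cite[Theorem~3.2]{Na}, \cite[\S\S4,5]{He} and,
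for Yangians, \cite[\S2]{Zh}. What we contribute is its direct proof. The
comparison of dominant monomials follows \cite{Na,He}. It uses the right
negativity argument of \cite{FM}, and we phrase it as a truncation in the
manner of Hernandez--Leclerc \cite{HL1,HL2}. The way we exclude composition
factors of the third term is taken from \cite[\S6]{He}; see also
\cite{MY1}. Lemma~\ref{lem:lower} is standard, see \cite[\S3]{MY2} and
\cite{Yo}, and is proved here for completeness.

\section{Review on $q$--characters}\label{sec:review}

The algebra $\U$ has Drinfeld generators $x^\pm_{j,r}$ ($r\in\Z$),
$h_{j,r}$ ($r\ne0$) and $K_j^{\pm1}$, where $j\in I$. It is graded by the
root lattice, with $x^\pm_{j,r}$ of degree $\pm\alpha_j$. Let $\U^-$ be the
subalgebra generated by the $x^-_{j,r}$, and $\U^0$ the commutative
subalgebra generated by the $h_{j,r}$ and $K_j^{\pm1}$. Set
$[r]=(q^r-q^{-r})/(q-q^{-1})$ and
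\begin{equation*}
  \psi_j^\pm(z)=K_j^{\pm1}
  \exp\Bigl(\pm(q-q^{-1})\sum_{r>0}h_{j,\pm r}z^{\mp r}\Bigr).
\end{equation*}
For a Laurent polynomial $f=\sum f_rz^r$ we put
$x_j^\pm(f)=\sum f_rx^\pm_{j,r}$, and we let $\phi_j(f)$ be the constant
term of $f(z)(\psi_j^+(z)-\psi_j^-(z))/(q-q^{-1})$. Besides
$K_lx^\pm_{j,r}K_l^{-1}=q^{\pm a_{lj}}x^\pm_{j,r}$, the defining relations
that we shall compute with are
\begin{align}
  [h_{l,r},x_j^-(f)]&=-\frac{[ra_{lj}]}{r}\,x_j^-(z^rf),\label{eq:hx}\\
  [x_l^+(g),x_j^-(f)]&=\delta_{lj}\,\phi_j(fg).\label{eq:xx}
\end{align}

A Laurent monomial $m=\prod Y_{j,b}^{u_{j,b}}$ is {\it dominant\/} if all
$u_{j,b}\ge0$. We regard any Laurent monomial as a character of $\U^0$ by
\begin{equation*}
  m(K_j)=q^{\sum_bu_{j,b}},\qquad
  m(h_{j,r})=\frac{[r]}{r}\sum_b u_{j,b}\,b^r .
\end{equation*}
The values $m(h_{j,r})$ with $r>0$ already determine $m$. This character
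sends $\psi_j^+(z)$ and $\psi_j^-(z)$ to the expansions at $z=\infty$ and
$z=0$ of the rational function
\begin{equation*}
  \Psi_j[m]=\prod_b\Bigl(\frac{qz-b}{z-qb}\Bigr)^{u_{j,b}}.
\end{equation*}
For the monomial $\mm jnc$ the product telescopes:
\begin{equation}\label{eq:string}
  \Psi_j[\mm jnc]=q^n\,\frac{z-cq^{-1}}{z-cq^{2n-1}}.
\end{equation}
The monomials
$A_{j,b}=Y_{j,bq^{-1}}Y_{j,bq}\prod_{l\sim j}Y_{l,b}^{-1}$ are
algebraically independent, and they satisfy
$A_{j,b}(h_{l,r})=[ra_{lj}]\,b^r/r$.

If $N$ is a $\U^0$-stable subspace of a module, we write $N_m$ for its
generalized eigenspace with character $m$. We call $m$ an
{\it $l$--weight\/} of $N$ when $N_m\ne0$, and set
$\qch(N)=\sum_m(\dim N_m)\,m$. Here are the three results that we quote.

\smallskip
(F1) \cite{CP2} In an irreducible module, the vectors killed by all
$x^+_{j,r}$ form a line $\C v$. This line is the highest weight space, its
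$l$--weight $m$ is dominant, and the module equals $\U^-v$. The monomial
$m$ determines the module, which is $L(m)$.

\smallskip
(F2) \cite{Da}, \cite[\S\S2,3]{FR} Every module $V$ is the direct sum of
the spaces $V_m$. The algebra $\U$ is a Hopf algebra, and
\begin{equation}\label{eq:coprod}
  \Delta(h_{j,r})\in h_{j,r}\otimes1+1\otimes h_{j,r}
  +\U_{>0}\otimes\U_{<0}\qquad(r>0),
\end{equation}
where $\U_{>0}$ and $\U_{<0}$ are spanned by the elements of positive and
of negative degree. In consequence,
$\qch(V\otimes V')=\qch(V)\qch(V')$.

\smallskip
(F3) \cite{CP1}, \cite[\S4]{FR} For $\g=\mathfrak{sl}_2$ and $I=\{i\}$,
the module $\Kr ika$ is an evaluation module of dimension $k+1$, and
$\FF ika=\sum_{n=0}^k\prod_{t=1}^nA_{i,aq^{2k+1-2t}}^{-1}$.

\smallskip
Our $\Delta$ is the opposite of the coproduct in \cite{FR}. This choice
gives the sequence the direction it has in \cite{Na}. With the coproduct
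of \cite{FR}, all tensor products should be read backwards.

For a subspace $N$ of a module, let $X_jN$ be the span of all
$x_j^-(f)w$ with $w\in N$. We write $X_jw$ for $X_j(\C w)$.

\begin{Lemma}\label{lem:lower}
Let $V$ be a module and $j\in I$. In \textup{(2)} and \textup{(3)}, let
$w\in V$ be an eigenvector of $\U^0$ with $l$--weight $m$.

\textup{(1)} If $N\subset V$ is $\U^0$-stable, so is $X_jN$. Each
$l$--weight of $X_jN$ is an $l$--weight of $N$ times some $A_{j,b}^{-1}$.

\textup{(2)} The $f$ with $x_j^-(f)w=0$ form a nonzero ideal $(p)$ of
$\C[z^{\pm1}]$. The $l$--weights of $X_jw$ are exactly the
$mA_{j,b}^{-1}$ with $b\in\C^*$ and $p(b)=0$.

\textup{(3)} We have $\phi_j(fg)w=0$ for all $g$ if and only if
$f\,\Psi_j[m]$ is a Laurent polynomial.

\textup{(4)} If $m$ is dominant and $\Psi_j[m]$ has a pole at $b$, then
$mA_{j,b}^{-1}$ is an $l$--weight of $L(m)$.
\end{Lemma}

\begin{proof}
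(1), (2) Stability follows from \eqref{eq:hx}. Suppose that
$N=N'\oplus\C w$, where $N$ and $N'$ are $\U^0$-stable and $N/N'$ has
$l$--weight $m$. By \eqref{eq:hx},
\begin{equation*}
  h_{l,r}\,x_j^-(f)w\equiv
  x_j^-\Bigl(\bigl(m(h_{l,r})-\tfrac{[ra_{lj}]}{r}z^r\bigr)f\Bigr)w
  \pmod{X_jN'}.
\end{equation*}
Taking $l=j$ and $r=\pm1$, we see that the $f$ with $x_j^-(f)w\in X_jN'$
form an ideal $(p)$. It is nonzero because $\dim V<\infty$. So
$X_jN/X_jN'\cong\C[z^{\pm1}]/(p)$, and $\U^0$ acts on a composition factor
$\C[z^{\pm1}]/(z-b)$ through $mA_{j,b}^{-1}$. The case $N'=0$ is (2). A
complete flag of $\U^0$-stable subspaces of $N$ gives (1).

(3) The vanishing says that the expansions of $f\,\Psi_j[m]$ at $\infty$
and at $0$ coincide. This happens exactly for Laurent polynomials.

(4) Let $v$ be the highest weight vector, and take $p$ as in (2) for
$w=v$. By \eqref{eq:xx}, $\phi_j(pg)v=x_j^+(g)x_j^-(p)v=0$ for all $g$.
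Hence $p(b)=0$ by (3), and (2) applies.
\end{proof}

By (F1) and Lemma~\ref{lem:lower}(1), $\qch(L(m))/m$ lies in the
polynomial ring $\mathscr A=\Z[A_{j,b}^{-1}]_{j\in I,b\in\C^*}$ and has
constant term $1$. Divisibility of monomials will always refer to
$\mathscr A$.

\section{A study of the top of a Kirillov--Reshetikhin module}

Fix $i$, $k$ and $a$. For $0\le n\le k$ put
\begin{equation*}
  B_n=A_{i,aq^{2k-1}}^{-1}A_{i,aq^{2k-3}}^{-1}\cdots
      A_{i,aq^{2k-2n+1}}^{-1},
\end{equation*}
a product of $n$ distinct variables, with $B_0=1$.

\begin{Theorem}\label{thm:top}
Every monomial of $\FF ika-(B_0+\dots+B_k)$ is divisible by
$A_{i,aq^{2k-1}}^{-1}A_{j,aq^{2k}}^{-1}$ for some $j\sim i$. In
particular, every nonconstant monomial of $\FF ika$ is divisible by
$A_{i,aq^{2k-1}}^{-1}$.
\end{Theorem}

\begin{proof}
Write $W=\Kr ika$ and $m=\mm ika$, and let $v$ be the highest weight
vector. Let $\Wtop=\sum_nX_i^nv$ be the sum of the weight spaces of weights
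$k\Lambda_i-n\alpha_i$. It is generated by $v$ under the quantum loop
algebra of $\mathfrak{sl}_2$ attached to $i$, and it is killed by the
$x^+_{j,r}$ with $j\ne i$. A vector of maximal weight in a nonzero
submodule of $\Wtop$ is therefore killed by all $x^+_{j,r}$, so it is a
multiple of $v$. Thus $\Wtop$ is irreducible over that algebra.

By (F3), $\Wtop$ has a basis $w_0=v,w_1,\dots,w_k$, where $w_n$ spans the
weight space of weight $k\Lambda_i-n\alpha_i$. In particular $w_n$ is an
eigenvector of $\U^0$. By Lemma~\ref{lem:lower}(1), its $l$--weight is $m$
times a product of variables $A_{i,b}^{-1}$. Such a product is determined
by its exponents in the $Y_{i,c}$, which are given by (F3). So the
$l$--weight of $w_n$ is $mB_n$.

Now let $j\ne i$. If $j\not\sim i$, then $\Psi_j[mB_n]=1$, and we put
$p=1$. If $j\sim i$, the part of $mB_n$ in the variables $Y_{j,c}$ is
$\mm jn{aq^{2k-2n+1}}$, and \eqref{eq:string} gives
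\begin{equation*}
  \Psi_j[mB_n]=q^n\,\frac{z-aq^{2k-2n}}{z-aq^{2k}}.
\end{equation*}
In this case we put $p=z-aq^{2k}$. In both cases $p$ is independent of
$n$, and $p\,\Psi_j[mB_n]$ is a polynomial. We claim that
\begin{equation}\label{eq:key}
  x_j^-(p)\,w_n=0\qquad(0\le n\le k).
\end{equation}
We use induction on $n$, with $w_{-1}=0$. For any $l\in I$ and any $g$,
\eqref{eq:xx} gives
\begin{equation*}
  x_l^+(g)\,x_j^-(p)\,w_n
  =x_j^-(p)\,x_l^+(g)\,w_n+\delta_{lj}\,\phi_j(pg)\,w_n .
\end{equation*}
The first term on the right vanishes, because
$x_l^+(g)w_n\in\C w_{n-1}$. The second vanishes by
Lemma~\ref{lem:lower}(3). So $x_j^-(p)w_n$ is killed by all $x^+_{l,r}$.
Its weight is not the highest one, so it is zero by (F1). This proves
\eqref{eq:key}. For $n=0$ the same computation works with $p=1$, since
$\Psi_j[m]=1$.

By Lemma~\ref{lem:lower}(2), it follows that $X_jw_n=0$ unless $j\sim i$
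and $n\ge1$. In the remaining case the only possible $l$--weight of
$X_jw_n$ is $mB_nA_{j,aq^{2k}}^{-1}$. Since $W=\U^-v$, we get
\begin{equation*}
  W=\Wtop+\sum_{j\sim i}\sum_{n=1}^k\U^-X_jw_n .
\end{equation*}
By Lemma~\ref{lem:lower}(1), every $l$--weight of $\U^-X_jw_n$ is
$mB_nA_{j,aq^{2k}}^{-1}$ times a monomial of $\mathscr A$. As $B_1$
divides $B_n$ for $n\ge1$, the theorem follows.
\end{proof}

From now on let $k\ge1$. We name the three terms in
Theorem~\ref{thm:main}(1):
\begin{equation*}
  S=\bigotimes_{j\sim i}\Kr jk{aq},\qquad
  V=\Kr ika\otimes\Kr ik{aq^2},\qquad
  T=\Kr i{k+1}a\otimes\Kr i{k-1}{aq^2}.
\end{equation*}
Put $M=\mm ika\mm ik{aq^2}=\mm i{k+1}a\mm i{k-1}{aq^2}$. The definition of
$A_{i,b}$ gives
\begin{equation}\label{eq:MB}
  MB_n=\mm i{k-n}a\,\mm i{k-n}{aq^2}\prod_{j\sim i}\mm jn{aq^{2k-2n+1}}
  \qquad(0\le n\le k).
\end{equation}
In particular $MB_k$ is the highest monomial of $S$. Let
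$\mathscr J\subset\mathscr A$ be the ideal generated by the
$A_{j,aq^s}^{-1}$ with $j\in I$ and $s\ge2k$.

\begin{Corollary}\label{cor:T}
\textup{(1)} Modulo $\mathscr J$ we have
\begin{equation*}
  \frac{\qch(S)}M\equiv B_k,\qquad
  \frac{\qch(V)}M\equiv\sum_{n=0}^{k}B_n,\qquad
  \frac{\qch(T)}M\equiv\sum_{n=0}^{k-1}B_n .
\end{equation*}

\textup{(2)} If $B$ is a monomial in $\mathscr J$, then $MB$ is not
dominant.

\textup{(3)} In the Grothendieck group, $[V]=[S]+[T]$.
\end{Corollary}

\begin{proof}
(1) Apply Theorem~\ref{thm:top} to each tensor factor. Modulo $\mathscr J$
it gives
\begin{equation*}
  \FF ika\equiv\sum_{n=0}^kB_n,\qquad
  \FF i{k-1}{aq^2}\equiv\sum_{n=0}^{k-1}B_n,\qquad
  \FF ik{aq^2}\equiv\FF i{k+1}a\equiv\FF jk{aq}\equiv1 .
\end{equation*}
Now multiply, using (F2).

(2) Take the largest integer $s$ such that some $A_{j,aq^s}^{-1}$ divides
$B$. Then $Y_{j,aq^{s+1}}$ has a negative exponent in $B$. It does not
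occur in $M$, because $s\ge2k$.

(3) Write $[V]-[S]-[T]=\sum_mc_m[L(m)]$. By (1) and (2), the
$q$--character of this element has no dominant monomial. If some
$c_m\ne0$, choose such an $m$ of maximal weight. Then $m$ occurs in the
$q$--character with coefficient $c_m$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}(2)}]
We work in the ring of all formal sums of monomials in the $A_{j,b}^{-1}$,
with coefficientwise convergence. A monomial has finitely many divisors.
Hence multiplication is continuous, and so is inversion of series with
constant term $1$.

Put $C_n=A_{i,aq}^{-1}A_{i,aq^3}^{-1}\cdots A_{i,aq^{2n-1}}^{-1}$, a
monomial of degree $n$. Corollary~\ref{cor:T}(3), with $n\ge1$ in place of
$k$, gives
\begin{equation*}
  \FF ina\FF in{aq^2}-\FF i{n+1}a\FF i{n-1}{aq^2}
  =C_n\prod_{j\sim i}\FF jn{aq}.
\end{equation*}
Divide by $\FF i{n-1}{aq^2}\FF in{aq^2}$. The left side becomes
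$R_n-R_{n+1}$, where $R_n=\FF ina/\FF i{n-1}{aq^2}$.

By Theorem~\ref{thm:top}, all nonconstant monomials of $\FF ina$ and of
$\FF i{n-1}{aq^2}$ are divisible by $A_{i,aq^{2n-1}}^{-1}$. A fixed
monomial has this property for only finitely many $n$. So both polynomials
tend to $1$ as $n\to\infty$. This gives the first limit in the theorem,
and shows that $R_n\to1$. Summing $R_n-R_{n+1}$ over $n\ge k$, we obtain
\begin{equation}\label{eq:sum}
  \FF ika=\FF i{k-1}{aq^2}\Biggl(1+\sum_{n\ge k}C_n\,
  \frac{\prod_{j\sim i}\FF jn{aq}}{\FF i{n-1}{aq^2}\,\FF in{aq^2}}\Biggr).
\end{equation}
Thus all monomials of $\FF ika-\FF i{k-1}{aq^2}$ have degree at least $k$.
Replacing $a$ by $aq^{-2k}$, we see that the part of degree $d$ of
$\FF ik{aq^{-2k}}$ is independent of $k\ge d$. So the second limit exists.

It remains to show that, for all $i$, $k$ and $a$, the part of degree $d$
of $\FF ika$ involves only the $A_{j,aq^s}^{-1}$ with $s>0$. We use
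induction on $d$, and for fixed $d$ induction on $k$. The cases $d=0$ and
$k=0$ are trivial. Since each $C_n$ has positive degree, \eqref{eq:sum}
expresses this part as the sum of two terms. One is the part of degree $d$
of $\FF i{k-1}{aq^2}$. The other is a polynomial in the $C_n$ and in the
parts of degree less than $d$ of the $\FF jn{aq}$ and $\FF in{aq^2}$. The
induction hypothesis applies to both.
\end{proof}

\begin{Remark}
The same double induction shows that \eqref{eq:sum} determines all
$\FF ika$, starting from $\FF i0a=1$. A different way of recovering them
from the $T$-system by successive approximation is given in \cite{HL2}.
\end{Remark}

\section{Proof of Theorem~\ref{thm:main}(1)}

If $L(m)$ is a composition factor of a module, then $m$ is a dominant
$l$--weight of that module. By Corollary~\ref{cor:T}(1),(2), the only
dominant $l$--weight of $S$ is $MB_k$, and it has multiplicity one. So $S$
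is irreducible, for any order of its factors.

\begin{proof}[Proof of the irreducibility of $T$]
By Corollary~\ref{cor:T}(1),(2), each composition factor of $T$ is
$L(MB_n)$ for some $0\le n\le k-1$, and $L(M)$ occurs only once. Suppose
that $L(MB_n)$ occurs with $1\le n\le k-1$, and put $c=aq^{2k-2n+1}$. By
\eqref{eq:MB} and \eqref{eq:string},
\begin{equation*}
  \Psi_i[MB_n]=q^{2k-2n}\,
  \frac{(z-aq^{-1})(z-aq)}{(z-cq^{-2})(z-c)} .
\end{equation*}
This function has a pole at $c$, because $n<k$. By
Lemma~\ref{lem:lower}(4), the monomial $B_nA_{i,c}^{-1}$ occurs in
$\qch(T)/M$. Since $n\ge1$, it lies outside $\mathscr J$ and is divisible
by $A_{i,c}^{-2}$. But by Corollary~\ref{cor:T}(1), the only monomials of
$\qch(T)/M$ outside $\mathscr J$ are $B_0,\dots,B_{k-1}$, and these have no
repeated factor. This contradiction shows that $T\cong L(M)$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\textup{\ref{thm:main}}]
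By Corollary~\ref{cor:T}(3), $V$ has exactly two composition factors, $S$
and $T$. It suffices to show that every homomorphism $\pi\colon V\to S$ is
zero. An irreducible quotient of $V$ is then isomorphic to $T$, and the
kernel is isomorphic to $S$.

Let $v$ be the highest weight vector of $\Kr ika$, and put
$N=v\otimes\Kr ik{aq^2}$. This subspace generates $V$. Indeed, let
$\sigma$ be the antipode and write $\Delta(u)=\sum u_{(1)}\otimes u_{(2)}$
for $u\in\U$. Then
\begin{equation*}
  (uv)\otimes w=\sum u_{(1)}\cdot\bigl(v\otimes\sigma(u_{(2)})w\bigr)
  \qquad(w\in\Kr ik{aq^2}).
\end{equation*}

Since $\U_{>0}v=0$, \eqref{eq:coprod} shows that $h_{j,r}$ with $r>0$
preserves $N$ and acts on it as $h_{j,r}\otimes1+1\otimes h_{j,r}$. Hence
$N$ is contained in the sum of the spaces $V_{MB}$, where $B$ runs over the
monomials of $\FF ik{aq^2}$. By Theorem~\ref{thm:main}(2), applied with
$aq^2$ in place of $a$, no such $B$ is divisible by $A_{i,aq}^{-1}$.

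On the other hand, every monomial of
$\qch(S)/M=B_k\prod_{j\sim i}\FF jk{aq}$ is divisible by $A_{i,aq}^{-1}$,
because $B_k$ is. As $\pi$ preserves $l$--weights, $\pi(N)=0$. Therefore
$\pi=0$.
\end{proof}

\end{document}
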